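\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Approximating the ferromagnetic Ising Model on the Lee--Yang circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of approximating the ferromagnetic Ising partition function on bounded degree graphs, for every non-real algebraic activity on the unit circle. The problem is \#P-hard at every such point in the interior of the arc of Lee--Yang zeros, even for planar graphs. At the two endpoints of the arc, on the other hand, we give a fully polynomial randomized approximation scheme. This settles a conjecture of Buys, Galanis, Patel and Regts. We also show that for finite subsets of $\Z^m$ hardness sets in exactly at the Yang--Lee edge of the lattice. The hardness proofs rest on expanding orbits in a semigroup of circle maps, the algorithm on a critical branching process.
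\end{abstract}

\maketitle

\section{Introduction}

The complex zeros of a partition function govern where phase transitions can occur, and they are closely tied to the complexity of computing it. For graphs of bounded degree, zero-free regions lead to polynomial time approximation algorithms \cite{Bar16,PaR17}. In the opposite direction, approximation is \#P-hard in several models at parameters where the recursion on trees is chaotic \cite{BGGS20,BGPR22}. The ferromagnetic Ising Model is the natural test case for this correspondence, since the closure of its zeros is known exactly. Even here, above the critical temperature, hardness has only been established on a dense set of parameters. In this paper we decide the remaining parameters, and we show that a similar transition occurs on the lattice.

For a simple graph $G=(V,E)$ the \emph{Ising partition function} is
\[
Z_G(\lambda)=\sum_{U\subseteq V}\lambda^{|U|}\,b^{|\delta(U)|},
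\]
where $\delta(U)$ is the set of edges between $U$ and $V\setminus U$. Throughout the paper $b\in(0,1)$ is fixed, so that all zeros lie on the unit circle $\mathbb S^1$ by the theorem of Lee and Yang \cite{LY52}. Given $v\in V$, the \emph{ratio} $R_{G,v}$ is the sum of the terms with $v\in U$ divided by the sum of the other terms. For $d\ge2$ we write $\mathcal G_{d+1}$ for the class of graphs of maximum degree at most $d+1$.

For algebraic $b$ and $\lambda$ we consider two problems: approximating $|Z_G(\lambda)|$ within a factor $2$, and approximating an argument of $Z_G(\lambda)$ within $\pi/3$. In both, any answer is accepted when $Z_G(\lambda)=0$. We say that \emph{approximation is \#P-hard} on a class of graphs if each of the two problems is \#P-hard under Turing reductions. An FPTAS computes $Z_G(\lambda)$ with relative error $\varepsilon$ in time polynomial in $|V|/\varepsilon$. An FPRAS is a randomized algorithm that does so with probability at least $3/4$.

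Put $\theta_b=0$ if $b\le\frac{d-1}{d+1}$. Otherwise let $\theta_b\in(0,\pi)$ be the angle for which $z\mapsto e^{i\theta_b}\big(\frac{z+b}{bz+1}\big)^d$ has a parabolic fixed point. The zeros were located by Peters and Regts; see also \cite{CHJR19}.

\begin{theorem}[\cite{PR20}]\label{thm:PR}
The closure of the set of zeros of the graphs in $\mathcal G_{d+1}$ is the arc $\{e^{i\theta}:\theta_b\le|\theta|\le\pi\}$. For $\lambda=e^{i\theta}$ with $|\theta|<\theta_b$ there is an FPTAS on $\mathcal G_{d+1}$.
\end{theorem}

They asked whether approximation is hard on this arc. The best known answer is due to Buys, Galanis, Patel and Regts. Let $\mathcal R(\lambda)\subset\mathbb S^1$ be the set of ratios $R_{T,v}(\lambda)$, where $T\in\mathcal G_{d+1}$ is a tree and $v$ has degree one.

\begin{theorem}[\cite{BGPR22}]\label{thm:BGPR}
Let $b$ be rational, and consider the $\lambda\in\mathbb S^1\cap\mathbb Q(i)$ for which $\mathcal R(\lambda)$ is dense in $\mathbb S^1$ and approximation is \#P-hard on $\mathcal G_{d+1}$. These parameters are dense in the arc of zeros. If $b\le\frac{d-1}{d+1}$ they include every $\lambda\neq\pm1$.
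\end{theorem}

It is conjectured in \cite{BGPR22} that for $b>\frac{d-1}{d+1}$ both density and hardness hold at \emph{every} non-real rational point of the closed arc. The authors also expect the density statement for $b\le\frac{d-1}{d+1}$ to extend to algebraic parameters, and leave this open. Our main result answers these questions.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $b\in(0,1)$ and $\lambda=e^{i\theta}$ with $0<|\theta|<\pi$.
\begin{enumerate}
\item {\bf Density on the open arc.} If $|\theta|>\theta_b$ then $\mathcal R(\lambda)$ is dense in $\mathbb S^1$.
\item {\bf Hardness on the open arc.} If $|\theta|>\theta_b$ and $b,\lambda$ are algebraic, then approximation is \#P-hard on the planar graphs in $\mathcal G_{d+1}$.
\item {\bf Tractability at the endpoints.} If $|\theta|=\theta_b$ then $\mathcal R(\lambda)$ is not dense, and for algebraic $b$ there is an FPRAS on $\mathcal G_{d+1}$.
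\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:example}
The endpoints can be rational. For $d=6$ and $b=29/35$ we have
\[
e^{i\theta_b}=\frac{9+8i}{9-8i}\left(\frac{12-i}{12+i}\right)^6.
\]
The conjecture of \cite{BGPR22} is therefore true on the open arc, but the endpoints must be excluded. There the density statement is false, and so is the hardness statement unless $\mathrm P^{\#\mathrm P}=\mathrm{BPP}$.
\end{remark}

All other activities are covered by earlier work. There is an FPTAS for $|\lambda|\ne1$ \cite{LSS19} and an FPRAS for $\lambda=1$ \cite{JS93}. For rational $b$ the case $\lambda=-1$ is equivalent to approximately counting perfect matchings \cite{BGPR22}, for which an FPRAS is given in the recent preprint \cite{Ope26}; see also \cite{LM26}. We obtain a complete dichotomy, in which only the point $\lambda=-1$ depends on that preprint.

\begin{corollary}
Let $b\in(0,1)$ be rational and let $\lambda\in\mathbb C$ be algebraic. If $\lambda=e^{i\theta}$ with $\theta_b<|\theta|<\pi$, then approximation is \#P-hard on $\mathcal G_{d+1}$. Otherwise there is an FPRAS on $\mathcal G_{d+1}$.
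\end{corollary}

The angle $\theta_b$ is the Yang--Lee edge of the regular tree. Our method also applies to the lattice $\Z^m$, $m\ge2$, where no recursion is available. We regard finite sets $\Lambda\subset\Z^m$ as induced subgraphs. Let $\mu$ be the \emph{Lee--Yang measure}, the limiting distribution of the zeros of the boxes $[-n,n]^m$, and define the \emph{Yang--Lee edge} by $\theta_*=\min\{|\theta|:e^{i\theta}\in\supp\mu\}$. Jiang and Newman \cite{JN24} proved that no finite $\Lambda$ has a zero $e^{i\theta}$ with $|\theta|<\theta_*$, and that $\theta_*>0$ precisely above the critical temperature. As in Theorem~\ref{thm:PR}, the interpolation method \cite{Bar16,PaR17} then gives an FPTAS for $|\theta|<\theta_*$. We show that this arc cannot be enlarged, unless $\mathrm P=\mathrm P^{\#\mathrm P}$.

\begin{theorem}\label{thm:lattice}
Let $m\ge2$ and let $b\in(0,1)$ be algebraic. There is an open set $\mathcal U\subset\mathbb S^1$ with $\supp\mu\subset\overline{\mathcal U}$ such that, for every algebraic $\lambda\in\mathcal U$, approximation is \#P-hard on the finite subsets of $\Z^m$.
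\end{theorem}

In particular, hard parameters accumulate at $e^{\pm i\theta_*}$, hence at $\lambda=1$ when the temperature is at most critical. We do not know whether on the lattice hardness holds at every non-real algebraic point beyond the edge.

The proof of Theorem~\ref{thm:BGPR} constructs contracting maps case by case, and uses rationality. Our proof of case (1) is different. The ratios of trees contain long approximate arithmetic progressions, while a proper closed set that is invariant under an expanding circle map has gaps at all scales. For the hardness results we pass to the semigroup of M\"obius maps defined by graphs with two terminals, and show that every point of the circle has an expanding backward orbit. This property is stable under perturbation of $\lambda$, and it yields gadgets that fit in a strip of the lattice. For case (3) we write the tree recursion as a critical branching process. This only works when the pinned leaves of Weitz's tree are replaced by real fields, and we recover the true value by extrapolation.

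Case (1) of Theorem~\ref{thm:main} is proved in section~\ref{sec:density}. In section~\ref{sec:blocks} we study the semigroup, and in section~\ref{sec:hard} we deduce case (2) and Theorem~\ref{thm:lattice}. Case (3) is proved in section~\ref{sec:edge}. We first translate the ratios into angles.

\subsection{Angles and circle maps arising from graphs}
Write
\[
\lambda=e^{2ih},\qquad w=\frac{1-b}{1+b}\in(0,1),\qquad \T=\R/\pi\Z,
\]
and identify $x\in\T$ with $e^{2ix}\in\mathbb S^1$. We call $h$ the \emph{field}. It is convenient to allow an activity $\lambda_v=e^{2ih_v}$ for each vertex. For uniformly random $\sigma\in\{\pm1\}^V$ put
\[
\Xi_G=\E\prod_{v\in V}e^{ih_v\sigma_v}\prod_{uv\in E}(1+w\sigma_u\sigma_v).
\]
If all fields equal $h$ then $Z_G(\lambda)=(2e^{ih})^{|V|}\big(\frac{1+b}2\big)^{|E|}\,\Xi_G$. For real fields, reversing all spins conjugates each term. Hence $\Xi_G$ is real, and its parts with $\sigma_v=1$ and $\sigma_v=-1$ are complex conjugates.

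Let $\mathcal M$ be the group of automorphisms of the unit disk. It acts on $\T$, and in the coordinate $\tan x$ it is $\mathrm{PSL}_2(\R)$. The following consequence of the Lee--Yang Theorem is standard.

\begin{lemma}\label{lem:LY}
Let $G$ be connected. For real fields $R_{G,v}$ is well defined and lies on $\mathbb S^1$. As a function of one activity, the others being fixed on $\mathbb S^1$, it belongs to $\mathcal M$. As a function of a common activity $\lambda$ it is a non-constant finite Blaschke product.
\end{lemma}

\begin{proof}
By \cite{LY52}, the multivariate $Z_G$ does not vanish if all activities lie in the open disk. We claim that it does not vanish if all lie in the closed disk and some $\lambda_u$ lies in the open disk. Setting $\lambda_u=0$ gives the partition function of $G-u$, with the activities of the neighbors of $u$ multiplied by $b$. This is non-zero by induction on $|V|$, as every component of $G-u$ contains such a neighbor. So $\lambda_u\mapsto Z_G$ is not identically zero, and the claim follows from Hurwitz's Theorem.

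Taking $\lambda_v=0$ we see that the denominator of $R_{G,v}$ has no zeros on the closed polydisk. By symmetry $|R_{G,v}|=1$ for real fields. If some activity lies in the open disk then $|R_{G,v}|<1$, since otherwise replacing $\lambda_v$ by $-\lambda_v/R_{G,v}$ would contradict the claim. As $Z_G$ is affine in each activity, the lemma follows.
\end{proof}

We write $R_{G,v}=e^{2ix}$ and call $x\in\T$ the \emph{angle} at $v$. Thus $\Xi_G=a\cos x$, where $a\neq0$ is real. Suppose that $v$ is joined by an edge to a vertex outside $G$, with spin $\sigma$. Averaging over the spins of $G$ leaves a factor
\begin{equation}\label{eq:message}
a(\cos x+iw\sigma\sin x)=a'e^{i\varphi(x)\sigma},\qquad\text{where }\tan\varphi(x)=w\tan x,
\end{equation}
and $a'\ne0$ is real. So $G$ adds the \emph{message} $\varphi(x)$ to the field at that vertex. The map $\varphi$ belongs to $\mathcal M$, and we use the same letter for its lift to $\R$ fixing $0$. In particular, if the subtrees below the root of a tree have angles $x_1,\dots,x_k$, then the angle at the root is
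\begin{equation}\label{eq:recursion}
h+\varphi(x_1)+\dots+\varphi(x_k).
\end{equation}

\section{Dynamics of the tree recursion}\label{sec:density}

By complex conjugation it suffices to prove Theorem~\ref{thm:main} for $0<h<\pi/2$. Let
\[
f(x)=h+d\varphi(x).
\]
On $\mathbb S^1$ this is the Blaschke product $z\mapsto\lambda\big(\frac{z+b}{bz+1}\big)^d$. The derivative
\[
\varphi'(x)=\frac{w}{\cos^2x+w^2\sin^2x}
\]
increases from $w$ to $1/w$ on $[0,\pi/2]$. If $dw<1$, that is, if $b>\frac{d-1}{d+1}$, define $x_c\in(0,\pi/2)$ by $d\varphi'(x_c)=1$, and put
\begin{equation}\label{eq:critical}
t_c=\tan x_c=\sqrt{\frac{1-dw}{w(d-w)}},\qquad y_c=\varphi(x_c),\qquad h_c=x_c-dy_c.
\end{equation}
If $dw\ge1$ put $x_c=h_c=0$. In both cases $\theta_b=2h_c$. In Remark~\ref{rem:example} we have $w=3/32$, $t_c=8/9$ and $\tan y_c=1/12$, which gives the formula stated there.

For the rest of this section we assume that $h_c<h<\pi/2$. The first lemma is known \cite{CHJR19,PR20}; we include a short proof.

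\begin{lemma}\label{lem:expanding}
There exist $c>0$ and $\kappa>1$ such that $(f^n)'\ge c\kappa^n$ on $\T$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $x\in\T$ is fixed and $f'(x)\le1$. Then $|x|\le x_c$ and $h\equiv x-d\varphi(x)$ modulo $\pi$. On $[-x_c,x_c]$ the right hand side increases from $-h_c$ to $h_c$, a contradiction. By the Denjoy--Wolff Theorem the Blaschke product therefore has a fixed point in the open disk. Moving this point to $0$ conjugates it to $zB(z)$, with $B$ a Blaschke product of degree $d-1\ge1$. The derivative of $zB(z)$ on the circle has modulus $1+|B'|>1$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $Y\subsetneq\T$ be closed with $f(Y)\subset Y$. There is a $\delta>0$ such that every arc $J$ contains an arc of length $\delta|J|$ that is disjoint from $Y$.
\end{lemma}

\begin{proof}
Fix an open arc $O$ disjoint from $Y$. Lift to $\R$, and let $n$ be minimal with $|f^n(J)|\ge2\pi$. Then $|f^n(J)|\le2\pi\max f'$, so by Lemma~\ref{lem:expanding} the sum $\sum_{k\le n}|f^k(J)|$ is bounded independently of $J$. Since $\log f'$ is Lipschitz, any two values of $(f^n)'$ on $J$ differ by a bounded factor. The interval $f^n(J)$ contains a lift of $O$. Its preimage is disjoint from $Y$ and occupies a definite proportion of $J$.
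\end{proof}

Let $X\subset\T$ be the set of angles at the roots of trees in which every vertex has at most $d$ children. It is the smallest set that is closed under \eqref{eq:recursion} for $0\le k\le d$.

\begin{lemma}\label{lem:infinite}
The set $X$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $X$ is finite. For $y\in\varphi(X)\cup\{0\}$ the injective map $x\mapsto h+y+\varphi(x)$ sends $X$ into itself, since $d\ge2$. It therefore permutes $X$. Comparing with $y=0$ gives $X+y=X$. Thus $X$ is invariant under the subgroup $\Gamma\subset\T$ generated by $\varphi(X)$. By \eqref{eq:recursion} we also have $X\subset h+\Gamma$. It follows that $X=h+\Gamma$, and by counting that $\varphi(h+\Gamma)=\Gamma$.

As $\varphi$ preserves cyclic order, it agrees on $h+\Gamma$ with a rotation. If $|\Gamma|\ge3$ then the M\"obius map $\varphi$ equals this rotation, contradicting $\varphi'(0)=w$. If $|\Gamma|\le2$ then $\varphi(h)\in\{0,\pi/2\}$, hence $h\in\{0,\pi/2\}$, which is excluded.
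\end{proof}

\begin{proof}[Proof of case (1) in Theorem~\ref{thm:main}]
The angles at roots of degree one form the set $h+\varphi(X)$, so it suffices to show that $\overline X=\T$. If not, let $\delta$ be given by Lemma~\ref{lem:gaps} for $Y=\overline X$, and fix $n$ with $N=d^n>2/\delta$.

Let $F(x_1,\dots,x_N)$ be the result of applying \eqref{eq:recursion} to the complete $d$-ary tree of depth $n$, with angles $x_1,\dots,x_N$ at the leaves. Then $F(\overline X^N)\subset\overline X$ and $F(x,\dots,x)=f^n(x)$. By Lemma~\ref{lem:infinite} there is an $a\in\overline X$ such that $a+\varepsilon\in\overline X$ for arbitrarily small $\varepsilon\ne0$. The automorphisms of the tree act transitively on its leaves, so every partial derivative of $F$ at $(a,\dots,a)$ equals $s=(f^n)'(a)/N>0$. Hence $\overline X$ contains the points
\[
p_k=F(\underbrace{a+\varepsilon,\dots,a+\varepsilon}_{k},a,\dots,a)=f^n(a)+ks\varepsilon+O(\varepsilon^2),\qquad 0\le k\le N.
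\]
For small $\varepsilon$ these cut the short arc $J$ between $p_0$ and $p_N$ into pieces of length less than $2|J|/N<\delta|J|$. This contradicts the choice of $\delta$.
\end{proof}

\section{Semigroups of blocks and expanding orbits}\label{sec:blocks}

\begin{definition}
A \emph{block} is a connected graph $H$ with two marked vertices, the \emph{entrance} and the \emph{exit}, which may coincide. Give the entrance the field $h+y$ and all other vertices the field $h$, let $x$ be the angle at the exit, and define $g_H(y)=\varphi(x)$. We call $g_H(0)$ the message of $H$.
\end{definition}

By Lemma~\ref{lem:LY} we have $g_H\in\mathcal M$, and $g_H$ depends continuously on $h$. We \emph{concatenate} $H$ and $H'$ by adding an edge from the exit of $H$ to the entrance of $H'$. By \eqref{eq:message} the map of the new block is $g_{H'}\circ g_H$. We use two families of blocks, both closed under concatenation.
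\begin{itemize}
\item \emph{Tree blocks} are concatenations of trees in $\mathcal G_{d+1}$, in each of which one vertex of degree one is both entrance and exit. They remain in $\mathcal G_{d+1}$ when an edge is added at the exit.
\item \emph{Lattice blocks} are finite connected subsets of $\{1,\dots,k\}\times\Z^{m-1}$, $k\ge 1$, whose only sites with first coordinate $1$ or $k$ are the entrance $e_1$ and the exit $ke_1$.
\end{itemize}
We write $\Sigma_{\mathrm{tree}}$ and $\Sigma_{\mathrm{lat}}$ for the corresponding subsemigroups of $\mathcal M$, and $\rho_x$ for the rotation $y\mapsto y+x$.

\subsection{Density of the semigroups}

\begin{lemma}\label{lem:maximal}
Let $K\subset\mathcal M$ be the stabilizer of a point $o$ in the disk. A subsemigroup of $\mathcal M$ that strictly contains $K$ equals $\mathcal M$.
\end{lemma}

\begin{proof}
Suppose that the semigroup contains an element $g$ that moves $o$ over a hyperbolic distance $r>0$. As $k$ runs through $K$, the distance from $o$ to $gkg(o)$ takes all values in $[0,2r]$. This distance determines the double coset of $K$. So the semigroup contains all elements that move $o$ by at most $2r$, and every element of $\mathcal M$ is a product of these.
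\end{proof}

\begin{proposition}\label{prop:tree}
If $h_c<h<\pi/2$ then $\Sigma_{\mathrm{tree}}$ is dense in $\mathcal M$.
\end{proposition}

\begin{proof}
By case (1) of Theorem~\ref{thm:main} the closure contains $\varphi\circ\rho_x$ for all $x\in\T$. In the coordinate $\tau=\tan y$ the map $\varphi\circ\rho_{\pi/2}$ is the involution $\tau\mapsto-w/\tau$. Hence the closure contains every rotation
\[
\rho_x=(\varphi\circ\rho_{\pi/2})\circ(\varphi\circ\rho_{\pi/2+x}).
\]
It also contains $\varphi$, so Lemma~\ref{lem:maximal} applies.
\end{proof}

\begin{proposition}\label{prop:lattice}
Every open arc that meets $\supp\mu$ contains a parameter $\lambda$ for which $\Sigma_{\mathrm{lat}}$ is dense in $\mathcal M$.
\end{proposition}

\begin{proof}
Write the arc as $\{e^{2ih}:h_1<h<h_2\}$. Let $H_n$ be the lattice block obtained from a translate of $[-n,n]^m$ by adding an entrance and an exit at the centers of two opposite faces. Adding two sites does not change the limiting free energy, and hence does not change $\mu$. So the number of zeros of $Z_{H_n}$ in the arc tends to infinity.

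Let $x_n(h)\in\R$ be a continuous lift of the angle at the exit. By Lemma~\ref{lem:LY} it has positive derivative. The zeros of $Z_{H_n}$ are therefore simple, and they occur exactly when $x_n(h)\in\pi/2+\pi\Z$. It follows that $x_n(h_2)-x_n(h_1)\to\infty$.

Lift $g_{H_n}$ to $\R$ so that $g_{H_n}(0)=\varphi(x_n(h))$. The translation number of this lift is continuous in $h$, and differs from $x_n(h)$ by at most $2\pi$. For large $n$ it is thus an irrational multiple of $\pi$ for some $h\in(h_1,h_2)\setminus\pi\Z$. For this $h$ the map $g_{H_n}$ is elliptic of infinite order, and its positive powers are dense in the stabilizer $K$ of its fixed point in the disk.

By Lemma~\ref{lem:maximal} it remains to exclude $\Sigma_{\mathrm{lat}}\subset K$. A single site has the map $g=\varphi\circ\rho_h$. Three sites in a row, with a fourth attached to the middle one, have the map $g\circ g\circ\rho_{\varphi(h)}\circ g$. If the group $K$ contains both, then it contains the non-trivial rotation $\rho_{\varphi(h)}$, so it is the group of rotations. But $g$ is not a rotation.
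\end{proof}

\subsection{Existence of expanding orbits}

\begin{definition}
A finite set $\mathcal B$ of blocks is a \emph{covering system} at $\lambda$ if $g_H'<1/2$ on $[-1,1]$ for all $H\in\mathcal B$, and the open arcs $g_H\big((-\frac12,\frac12)\big)$, $H\in\mathcal B$, cover $\T$.
\end{definition}

A covering system allows us to pull back any point indefinitely, selecting at each step a generator whose inverse expands. Contracting maps that cover were introduced in hardness proofs in \cite{BGGS20}, and are also used in \cite{BGPR22}. Expanding orbits obtained by selecting generators of a semigroup step by step appear in \cite{BBGP22}.

\begin{lemma}\label{lem:cover}
If $\Sigma_{\mathrm{tree}}$ or $\Sigma_{\mathrm{lat}}$ is dense in $\mathcal M$, then the corresponding family of blocks contains a covering system. A covering system at $\lambda$ is also one at all nearby parameters in $\mathbb S^1$.
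\end{lemma}

\begin{proof}
Let $z\in\T$. For small $\varepsilon>0$ the element $y\mapsto z+\arctan(\varepsilon\tan y)$ of $\mathcal M$ has derivative less than $1/2$ on $[-1,1]$, and its image of $(-\frac12,\frac12)$ contains $z$. The same holds for nearby elements of the semigroup. By compactness finitely many of these images cover $\T$. The second statement follows from the continuity of $h\mapsto g_H\in\mathcal M$.
\end{proof}

We refer to concatenations of blocks from a fixed covering system as \emph{chains}.

\begin{lemma}\label{lem:fast}
Let $b,\lambda$ be algebraic and let $\mathcal B$ be a covering system. Given $z\in\T$ and $k\ge1$, one can find in time polynomial in $k$ a chain of $k$ blocks whose message lies within $2^{-k}$ of $z$.
\end{lemma}

\begin{proof}
Put $z_0=z$ and $\eta=2^{-k}/100$. Working with $O(k)$ digits, choose successively maps $g_j$ of blocks in $\mathcal B$, and points $z_j\in[-0.6,0.6]$, with $|g_j(z_j)-z_{j-1}|\le\eta$ for $1\le j\le k$. Let $u_k=0$ and $u_{j-1}=g_j(u_j)$. If $u_j\in[-1,1]$ then
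\[
|u_{j-1}-z_{j-1}|\le\tfrac12|u_j-z_j|+\eta.
\]
As $|u_k-z_k|\le0.6$, induction shows that $|u_j-z_j|\le0.31$ for $j<k$, and that $u_j\in[-1,1]$ for all $j\ge1$. Therefore $u_0=g_1\circ\dots\circ g_k(0)$ satisfies $|u_0-z|\le0.6\cdot2^{-k}+2\eta\le2^{-k}$.
\end{proof}

For a chain, the real factor $a'$ in \eqref{eq:message} is a product of one factor for each block, and these are bounded away from $0$ and $\infty$. It can thus be computed, as can the message, to any polynomial number of significant digits.

\section{Hardness of approximation}\label{sec:hard}

Case (2) of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:tree}, Lemma~\ref{lem:cover} and the theorem below. Theorem~\ref{thm:lattice} follows in the same way from Proposition~\ref{prop:lattice}, with $\mathcal U$ the set of parameters that admit a covering system of lattice blocks.

\begin{theorem}\label{thm:reduction}
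Let $b\in(0,1)$ and $\lambda\in\mathbb S^1$ be algebraic, and let $\mathcal B$ be a covering system. If $\mathcal B$ consists of tree blocks, approximation is \#P-hard on the planar graphs in $\mathcal G_{d+1}$. If $\mathcal B$ consists of lattice blocks, it is \#P-hard on the finite subsets of $\Z^m$.
\end{theorem}

Counting the matchings of a planar graph of maximum degree $3$ is \#P-complete \cite{XZZ07}. Fix such a graph $G=(V,E)$, with $n$ vertices, none of them isolated. Constants below depend only on $b$, $\lambda$ and $\mathcal B$.

\subsection{Wires}
A \emph{link} is a path with $L$ edges. Averaging over its interior spins gives a symmetric matrix $T_L(\sigma,\sigma')$ with positive determinant, which is conjugated when both spins are reversed. Its off-diagonal entry is therefore real, and smaller in modulus than its diagonal entries. If this entry vanishes for some $L$ then it does not vanish for $L+1$. Whenever it is non-zero we can write
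\[
T_L(\sigma,\sigma')=c\,e^{i\gamma\sigma}(1+u\sigma\sigma')e^{i\gamma\sigma'},\qquad c\in\R\setminus\{0\},\quad\gamma\in\R,\quad 0<u<1.
\]
For tree blocks we take $L=1$. For lattice blocks we fix such an $L\ge12$, so large that all blocks in $\mathcal B$ stay within distance $L/4$ of their axis.

Let $Q=2^{|E|+3}$, let $j=O(n^2)$ be the smallest even integer with $u^j\le Q^{-n-2}$, and put $s=u^j$. Replace each edge of $G$ by a \emph{wire}: a path consisting of an even number $\ell\ge j+4$ of links, where $\ell$ may depend on the edge. The vertices between consecutive links are called \emph{joints}. We connect every joint to the exit of a chain of its own.

Consider the matrices
\[
A=\Big(\frac{1+u\sigma\sigma'}2\Big)_{\sigma,\sigma'},\qquad D_\alpha=\begin{pmatrix}e^{i\alpha}&0\\0&e^{-i\alpha}\end{pmatrix},
\]
both of operator norm $1$. Up to a computable non-zero real factor, the matrix of a wire is
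\[
D_\gamma\,A D_{\alpha_1}A\cdots AD_{\alpha_{\ell-1}}A\,D_\gamma,
\]
where $\alpha_k$ is $h+2\gamma$ plus the message at the $k$-th joint. Suppose first that the $\alpha_k$ could be chosen exactly. Note that
\[
u^{-1}AD_{\pi/2}A=D_{\pi/2},\qquad A^j=\Big(\frac{1+s\sigma\sigma'}2\Big)_{\sigma,\sigma'}.
\]
Group the first two links and the last $\ell-j-2$ links into consecutive pairs, and set $\alpha_k=\pi/2$ in the middle of each pair. Leave $\alpha_2$ and $\alpha_{j+2}$ free, and set the remaining $\alpha_k$ equal to zero. After division by $u$ for each pair, the wire becomes $D_\alpha A^jD_{\alpha'}$, where $\alpha$ and $\alpha'$ are known translates of $\alpha_2$ and $\alpha_{j+2}$. We can therefore prescribe the total field $\beta_v$ at each vertex of $G$. The partition function of the new graph is then a computable non-zero multiple of
\begin{equation}\label{eq:ideal}
\E\prod_{v\in V}e^{i\beta_v\sigma_v}\prod_{vv'\in E}(1+s\sigma_v\sigma_{v'}).
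\end{equation}

Lemma~\ref{lem:fast} only provides the $\alpha_k$ up to an error $\eta$. The normalized wire is a product of $O(\ell)$ matrices of norm $1$, counting each pair of links as one factor, and each factor changes by at most $\eta/u$. So the wire changes by $O(\ell\eta)$, provided that $\ell\eta\le1$. The normalized partition function is still real, and it differs from \eqref{eq:ideal} by at most $2^{O(n)}\ell_{\max}\eta$, where $\ell_{\max}$ is the largest value of $\ell$. In particular, an error $2^{-Cn^3}$, for any fixed $C$, is achieved with chains of $O(n^3+\log\ell_{\max})$ blocks. We will not use longer chains.

\begin{lemma}
The graphs above can be constructed in polynomial time, as planar graphs in $\mathcal G_{d+1}$ in the case of tree blocks, and as subsets of $\Z^m$ in the case of lattice blocks.
\end{lemma}

\begin{proof}
For tree blocks take $\ell=j+4$. We obtain a subdivision of $G$, with trees attached at vertices of degree two.

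For lattice blocks, draw $G$ in a square grid of polynomial size, with its edges as internally disjoint grid paths \cite{Val81}. Scale the drawing by a multiple $S$ of $2L$ and place it in $\Z^2\times\{0\}\subset\Z^m$. Each edge becomes a wire with an even number of links, between $S/L$ and $S\cdot n^{O(1)}$. Choose $S$ polynomial in $n$ and so large that $S/L\ge j+4$ and all chains have length less than $S/4$.

Call the points of $(S\Z)^2$ \emph{nodes}. If a joint is a node, its chain leaves in a direction of the plane that the wire does not use. Any other joint lies on a segment between two nodes. Its chain leaves at a right angle, to the left as seen from the nearer node, with ties broken arbitrarily.

Each quadrant around a node then contains chains from only one of its two bounding segments. These chains are parallel, their axes are at distance at least $L$ from each other and from the other bounding line, and they stay within $L/4$ of their axes. The chain at the node itself stays within $L/4$ of an unused segment. Since chains are shorter than $S/4$, chains belonging to different nodes are separated as well. So no two chains meet or are adjacent, and a chain is adjacent to a wire only at its own joint. The graph is therefore an induced subgraph of $\Z^m$.
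\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Put $t=(sQ)^{-1/2}$, so that $64\le t\le2^{O(n^2)}$. For $F\subset E$ let $\partial F$ be the set of vertices of odd degree in $F$. For $U\subset V$ define
\[
W(U)=\E\prod_{v\in U}(1+it\sigma_v)\prod_{vv'\in E}(1+s\sigma_v\sigma_{v'})
=\sum_{F:\,\partial F\subset U}s^{|F|-|\partial F|/2}(-Q)^{-|\partial F|/2}.
\]
We have $|F|\ge|\partial F|/2$, with equality exactly for matchings. Every term with $F\ne\emptyset$ has modulus at most $1/Q$, so $|W(U)-1|\le1/8$. The terms in which $F$ is not a matching contribute at most $2^{|E|}s\le Q^{-n-1}/8$. Consequently $Q^nW(V)/W(\emptyset)$ lies within $1/10$ of the integer
\[
\sum_k(-1)^kM_kQ^{n-k},
\]
where $M_k$ is the number of matchings with $k$ edges. Since $0\le M_k<Q/2$, this integer determines all $M_k$. By telescoping it suffices to compute the ratios $W(U\cup\{v\})/W(U)$, for $v\notin U$, with error $2^{-Cn^2}$ for a suitable constant $C$.

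Fix $U$ and $v$. We prescribe the field $\arctan t$ on $U$, a variable field $\beta$ at $v$, and the field $0$ elsewhere. We vary $\beta$ by changing the chain at one free joint, which we call the \emph{probe}, and we keep all other chains fixed. We define $\beta$ using the exact message of the probe. The normalized partition function $N(\beta)$ is then a real linear combination of $\cos\beta$ and $\sin\beta$. For all $\beta$ it approximates \eqref{eq:ideal}, which here equals
\[
(1+t^2)^{-|U|/2}\left(W(U)\cos\beta+\frac{W(U\cup\{v\})-W(U)}t\sin\beta\right).
\]
This function has a zero $\beta_0$ within $1/100$ of $\pi/2$, and
\[
\frac{W(U\cup\{v\})}{W(U)}=1-t\cot\beta_0.
\]
The prefactor is at least $2^{-O(n^3)}$. With sufficiently accurate fixed chains we therefore have $N(\beta)=a\sin(\beta-\beta_*)$, where $a\neq0$ and $|\beta_*-\beta_0|\le2^{-C'n^2}$, for a constant $C'$ of our choice. It remains to compute $O(n^2)$ digits of $\beta_*$. We do so by a binary search, as in \cite{GJ14,GG17,BGGS20}.

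Suppose we know that $|\beta_*-p|\le r\le1/10$, starting from $p=\pi/2$. For $|k|\le102$ choose a probe with $\beta=p_k$ within $r/1000$ of $p+kr/100$, and query the oracle on the resulting graph. At most one answer is unreliable, and only if $p_k=\beta_*$.

The oracle for the argument reports the signs of the numbers $N(p_k)$. The two outermost reports are reliable and differ, so some two consecutive reports differ. Whether or not these are reliable, $\beta_*$ lies in the closed interval between the two corresponding points.

The oracle for the modulus gives, after normalization, the numbers $|N(p_k)|$ within a factor $2.01$. Let $k$ have the smallest reported value. If this report is unreliable then $p_k=\beta_*$. Otherwise we compare it with an index $k'$ for which $0<|p_{k'}-\beta_*|\le0.012r$, and obtain
\[
|\sin(p_k-\beta_*)|\le2.01^2\cdot0.012r.
\]
Since $|p_k-\beta_*|\le0.21$, this gives $|p_k-\beta_*|\le0.06r$.

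With either oracle we can thus replace $r$ by $r/10$. After $O(n^2)$ rounds we know $\beta_*$ to the required accuracy. \qed

\section{The parabolic parameter}\label{sec:edge}

In this section $dw<1$ and $h=h_c$, so that $x_c=h+dy_c$. By \eqref{eq:recursion} the set $X$ lies in $[0,x_c]$, so $\mathcal R(\lambda)$ is not dense. It remains to give the algorithm. By \eqref{eq:critical} we have $\tan x_c\tan y_c=\frac{1-dw}{d-w}<1$, and hence
\begin{equation}\label{eq:root}
x_c+y_c<\pi/2.
\end{equation}

\subsection{Deforming the boundary condition}
The tangent maps the strip $|\re x|<\pi/2$ conformally onto $\mathbb C\setminus\{iq:q\in\R,\ |q|\ge1\}$, so $\varphi$ extends holomorphically to this strip. The following lemma corresponds to the invariance of a cone used in \cite{PR20}.

\begin{lemma}\label{lem:strip}
On the strip $|\re x|\le x_c$ the map $\varphi$ is bounded and satisfies $|\re\varphi(x)|\le y_c$.
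\end{lemma}

\begin{proof}
Let $\tau=\tan x$ and $p=|\re\tau|$. From $\cot(2|\re x|)=(1-|\tau|^2)/(2p)$ we see that, for $0<a<\pi/2$,
\[
|\re x|\le a\iff|\tau|^2+p(\cot a-\tan a)\le1.
\]
For $a=x_c$ this inequality implies $p\le t_c$. Hence
\[
|w\tau|^2+wp\Big(\frac1{wt_c}-wt_c\Big)=w^2\Big(|\tau|^2+p\Big(\frac1{t_c}-t_c\Big)\Big)+(1-w^2)\frac p{t_c}\le1,
\]
which says that $|\re\varphi(x)|\le y_c$. Moreover $w\tau$ stays in a compact subset of the slit plane, so $\varphi(x)$ is bounded.
\end{proof}

Let $G\in\mathcal G_{d+1}$ be connected with $n$ vertices, let each field be $0$ or $h$, and fix a vertex $v$. We use Weitz's tree of self-avoiding walks \cite{Wei06}; see \cite{PR20} for its use with complex activities. This is a rooted tree of depth at most $n$, in which the root has at most $d+1$ children and every other node at most $d$. Each node is a copy of a vertex of $G$ and inherits its field, and some leaves are pinned to $+1$ or $-1$. The children of a node and their pins can be computed in polynomial time. The ratio at the root equals $R_{G,v}$ as a rational function of the activities.

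A leaf pinned to $\pm1$ multiplies the ratio of its parent by $b^{\mp1}$. In other words, it sends the imaginary message $\pm\zeta_*$, where $\zeta_*=\frac i2\log b$. We replace $\zeta_*$ by a variable $\zeta$ in the strip
\[
\mathcal S=\{\zeta\in\mathbb C:|\re\zeta|<y_c\}.
\]
Thus pinned leaves send $\pm\zeta$. The angle $x_a(\zeta)$ of any other node $a$ is its field plus the messages of its children, and below the root it sends $\varphi(x_a(\zeta))$. Let $F(\zeta)$ be the angle at the root.

By Lemma~\ref{lem:strip} and induction, all messages have real part at most $y_c$ in modulus, and all angles below the root have real part at most $h+dy_c=x_c$ in modulus. So no poles occur, and $F$ is holomorphic on $\mathcal S$. The children of the root are not pinned, since $G$ is simple, so $|F|$ is bounded by a constant independent of $G$. The value $F(\zeta_*)$ is the angle of $G$ at $v$.

\subsection{A critical branching process}
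The next proof uses the classical representation of a nonlinear recursion by a branching process, as in \cite{McK75}. Recursive samplers whose running time is controlled by a branching process appear in \cite{AJ22}.

\begin{lemma}\label{lem:real}
For real $\zeta\in\mathcal S$ one can compute $F(\zeta)$ with error at most $\varepsilon$ and failure probability at most $\delta$, in time polynomial in $n$, $1/\varepsilon$ and $1/\delta$.
\end{lemma}

\begin{proof}
Consider
\[
P(X_0,\dots,X_d)=\frac1{t_c}\tan\Big(\arctan(X_0\tan h)+\sum_{k=1}^d\arctan(wt_cX_k)\Big).
\]
The addition law $\frac{p+q}{1-pq}=(p+q)\sum_{k\ge0}(pq)^k$ has non-negative coefficients. At $X=(1,\dots,1)$ the positive angles being added have sum $x_c<\pi/2$. Hence the Taylor series of $P$ has non-negative coefficients and converges on a polydisk of radius greater than $1$. Furthermore
\[
P(1,\dots,1)=1,\qquad\sum_{k=1}^d\partial_kP(1,\dots,1)=d\varphi'(x_c)=1.
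\]
So $P$ is the generating function of a random vector $(\nu_0,\dots,\nu_d)$ of non-negative integers, with exponential tails and $\E(\nu_1+\dots+\nu_d)=1$.

For an unpinned node $a$ below the root put $X_a=\tan(x_a(\zeta))/t_c$. For a pinned leaf put $X_a=\pm\tan(\zeta)/(wt_c)$. Give each unpinned node below the root exactly $d$ children $a_1,\dots,a_d$, by adding dummy leaves with $X=0$. All these numbers lie in $[-1,1]$, and
\[
X_a=P(\chi_a,X_{a_1},\dots,X_{a_d}),
\]
where $\chi_a$ is $1$ if $a$ has field $h$ and $0$ otherwise.

Define a recursive random procedure as follows. On a pinned or dummy leaf it returns $X_a$. On any other node it samples $(\nu_0,\dots,\nu_d)$, makes $\nu_k$ independent calls on $a_k$ for each $k\ge1$, and returns the product of the results times $\chi_a^{\nu_0}$, with $0^0=1$. The output lies in $[-1,1]$, and by induction its expectation is $X_a$. The expected number of calls at each depth is at most $1$, so the expected total is at most $n+1$.

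We estimate $X_a$ for each child $a$ of the root by averaging $O(\varepsilon^{-2}\log(2/\delta))$ outputs. This suffices, because $F(\zeta)$ is the field at the root plus $\sum_a\arctan(wt_cX_a)$. By Markov's inequality we may stop after polynomially many calls. Since the tails of $\nu$ are exponential and $d$ is fixed, $\nu$ can be sampled with exponentially small error in total variation in polynomial time. Rounding errors are handled by keeping polynomially many digits.
\end{proof}

\begin{lemma}\label{lem:extrapolate}
The conclusion of Lemma~\ref{lem:real} also holds for $\zeta=\zeta_*$.
\end{lemma}

\begin{proof}
The coordinate $\xi=\tan(\pi\zeta/(4y_c))$ maps $\mathcal S$ onto the unit disk and $\mathcal S\cap\R$ onto $(-1,1)$. Let $\xi_*$ be the image of $\zeta_*$, and define the constant $r>0$ by $|\xi_*|=1-4r$. Interpolate $F$, as a function of $\xi$, by a polynomial of degree $k$ at $k+1$ equally spaced points from $-r$ to $r$. As $F$ is uniformly bounded, Hermite's remainder formula on the circle $|\xi|=1-r$ shows that the error at $\xi_*$ is
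\[
O\Big(\Big(\frac{1-3r}{1-2r}\Big)^k\Big).
\]
We can therefore take $k=O(\log(1/\varepsilon))$. The moduli of the Lagrange basis polynomials at $\xi_*$ add up to at most
\[
\Big(\frac k{2r}\Big)^k\sum_{l=0}^k\frac1{l!\,(k-l)!}\le\Big(\frac er\Big)^k=\varepsilon^{-O(1)}.
\]
It is thus enough to know $F$ at the $k+1$ real points with error $\varepsilon^{O(1)}$, which Lemma~\ref{lem:real} provides.
\end{proof}

\begin{proof}[Proof of case (3) in Theorem~\ref{thm:main}]
We may assume that $G$ is connected. Order its vertices as $v_1,\dots,v_n$, and let $\Xi_k$ be the value of $\Xi_G$ with field $h$ on $v_1,\dots,v_k$ and field $0$ elsewhere. The zero field value $\Xi_0$ has an FPRAS by \cite{JS93}. Let $x=F(\zeta_*)$ be the angle at $v_k$ for the fields defining $\Xi_k$. Then
\[
\frac{\Xi_k}{\Xi_{k-1}}=\frac{\cos x}{\cos(x-h)}.
\]
Both $x$ and $x-h$ are real and at most $h+(d+1)y_c=x_c+y_c$ in modulus. By \eqref{eq:root} the logarithm of this quotient is a Lipschitz function of $x$ in this range, with a constant independent of $G$. We apply Lemma~\ref{lem:extrapolate} for each $k$, with error a small multiple of $\varepsilon/n$ and failure probability $1/(10n)$. Multiplying the estimates gives $\Xi_n$, and hence $Z_G(\lambda)$, with relative error at most $\varepsilon$.
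\end{proof}

\end{document}
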